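# ON EXACTLY RICCI-FLAT PARALLEL TRANSPORT IN NON-RIEMANNIAN REGGE CALCULUS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Euclidean or Lorentzian Regge lattice whose Ricci tensor vanishes on every hinge is flat. We show that this obstruction disappears when parallel transport is allowed to be non-metric. In every dimension $n\ge3$, each compact region of a vacuum spacetime is a limit of torsion-free lattices of flat simplexes that are exactly Ricci-flat on every hinge. More generally, any volume-preserving torsion-free connection is approximated by lattices whose Ricci curvature equals a prescribed discretization of its Ricci tensor. The error is of first order in the lattice spacing, and for curved vacuum metrics this order is optimal. Every closed manifold of dimension at least three carries a Ricci-flat lattice.

PACS numbers: 02.40, 04.60

## 1. Introduction

Regge calculus [1] replaces a spacetime by flat simplexes and concentrates its curvature on the hinges. For Riemannian manifolds, the scalar curvature of suitable lattices converges weakly [2], and their parallel transport converges to first order [3]. The vacuum equation $\mathrm{Ric}=0$, however, holds only on average, because a hinge without Ricci curvature has no curvature at all. Thus in the piecewise flat model of 't Hooft [4], van de Meent [5] obtained plane waves as limits of grids of strings with positive and negative energy. Wieland [6] found distributional vacuum solutions by gluing along null hypersurfaces, but left the continuum limit open.

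Gronwald [7] showed for $n\le4$ that each hinge of a Regge lattice is equivalent to a parallel of latitude in a space of constant curvature. He concluded that a general parallel transport should be described by affine maps between adjacent simplexes, independent of the link lengths, and that such a discrete affine connection approximates a smooth one. He gave neither an error estimate nor a field equation. Later work includes an affine connection form of the Regge action [8], a complex for linearized Riemann–Cartan geometry [9], and a simplicial Einstein–Cartan action [10]. Flat affine structures with singularities in codimension two also occur in mirror symmetry [11]. To our knowledge, none of this work produces lattices that solve the Ricci equation exactly on every hinge and converge to an arbitrary vacuum spacetime.

The aim of this paper is to construct such lattices within Gronwald's framework. In Sec. 2 we show that a non-metric hinge can be curved and yet equivalent to a smooth Ricci-flat space, and we state the results. Sec. 3 compares lattice curvature with smooth curvature. In Sec. 4 we solve the nonlinear lattice equations. The main step is a lattice Korn inequality, which rests on a rigidity theorem of Billera and Whiteley from the theory of splines [12,13]. Sec. 5 treats closed manifolds, and Sec. 6 gives a summary.

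## 2. Ricci curvature of a non-Riemannian lattice

### 2.1. Preliminaries

Consider a smooth triangulation of a closed connected manifold $M$ of dimension $n\ge3$. We write $\sigma,F,\eta,\tau$ for simplexes of dimension $n,n-1,n-2,n-3$, and call $F$ a face and $\eta$ a hinge. Each $\sigma$ spans an affine space with vector space $V_\sigma$. The subspaces parallel to $F$ and $\eta$ are $T_F$ and $T_\eta$.

An **affine lattice** assigns to adjacent simplexes $\sigma,\sigma'$ an isomorphism of their affine spaces. It must be the identity on the common face, and must take $\sigma$ to the side opposite $\sigma'$. Its linear part is $U_{\sigma'\sigma}=U_{\sigma\sigma'}^{-1}$. This is a discrete affine connection in the sense of [7], and it is torsion-free because the faces match (cf. [10]).

For each hinge choose a base simplex $\sigma(\eta)\supset\eta$ and a sense of circulation. Transport around $\eta$ fixes $\eta$ pointwise. Its linear part $H_\eta$ therefore induces a map $\bar H_\eta$ of the normal plane $N_\eta=V_{\sigma(\eta)}/T_\eta$.

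Given a volume element $\mu$ on $V_{\sigma(\eta)}$, put $\epsilon_\eta(X,Y)=\pm\mu(X,Y,\vec\eta\,)$. Here $\vec\eta$ is the volume $(n-2)$-vector of the hinge, and the sign makes the circulation positive. The curvature carried by the hinge and its Ricci contraction are

$$R_\eta=\epsilon_\eta\otimes(1-H_\eta),\qquad \mathrm{Ric}_\eta(Y,Z)=\epsilon_\eta\big((1-H_\eta)Z,Y\big).\tag{2.1}$$

The symmetric part of $\mathrm{Ric}_\eta$ is the quadratic form

$$\rho_\eta(Y)=\epsilon_\eta(Y,H_\eta Y)\tag{2.2}$$

on $N_\eta$. For a Euclidean hinge with deficit angle $\theta$, it equals $\mathrm{vol}(\eta)\sin\theta$ times the normal metric.

The tensor $\mathrm{Ric}_\eta$ vanishes exactly when $\bar H_\eta=1$. We call a hinge **Ricci-flat** if $\bar H_\eta=1$ and the developed simplexes wind once around it. If $\det H_\eta=1$, then $\rho_\eta=0$ already implies $\bar H_\eta=\pm1$.

### 2.2. The geometry of a Ricci-flat hinge

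At a Ricci-flat hinge we have $H_\eta=1+W$, where $W$ annihilates $T_\eta$ and has image in $T_\eta$. In particular $W^2=0$. The following lemma replaces the cone of [7] and shows that (2.1) involves no ambiguous product of distributions here.

**Lemma 1.** *(a) Near an interior point of a Ricci-flat hinge, the lattice agrees outside an arbitrarily thin tube with a smooth Ricci-flat torsion-free connection.*

*(b) If $g$ is a Euclidean or Lorentzian metric on $V_{\sigma(\eta)}$, then $|W|\le C|H_\eta^*g-g|$. The constant is uniform for bounded $W$ and for $g$ in a compact set of such metrics.*

*Proof.* (a) Take developed affine coordinates $(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$ with the hinge at $y=0$. After one circuit $y$ returns to itself and $z$ becomes $z+W'y$, with $W'$ linear. Let $\varphi(y)=\vartheta W'y/2\pi$, where $\vartheta$ is the polar angle of $y$. Then $(y,z-\varphi)$ are single-valued coordinates, and their only Christoffel symbols are $\Gamma^A_{ij}=\partial_i\partial_j\varphi^A$.

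Multiply these by a cutoff that vanishes near $y=0$. The result is Ricci-flat, since every term of the Ricci tensor vanishes for a connection whose only symbols are $\Gamma^A_{ij}(y)$.

(b) Suppose $W$ is $g$-skew. Its image then lies in $T_\eta\cap T_\eta^\perp$, which has dimension at most one. A skew map has even rank, so $W=0$. By compactness, every $W$ of the above form satisfies $|W|\le C|W+W^\dagger|$. Finally, $H_\eta^\dagger H_\eta-1=(W+W^\dagger)H_\eta$. ∎

By (b), a metric-compatible Ricci-flat hinge is flat.

### 2.3. Approximation of a smooth connection

Let $\nabla$ be a smooth torsion-free connection on $M$ that preserves a volume density $\mu$. Its curvature is $R$, and its Ricci tensor is symmetric. Every Levi-Civita connection, of any signature, is of this kind. Lengths and norms refer to an auxiliary Riemannian metric. Constants $C,c>0$ never depend on the lattice spacing $h$.

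A family of triangulations $K_h$, $h\to0$, is **regular** if each $n$-simplex is parametrized by a regular simplex of edge length $h$, with uniform bounds on the first two derivatives and on the inverse of the first. Each simplex then meets boundedly many others. Let $b_\sigma,b_F$ be the images of the barycentres. We will also require the family to be **generic**. This condition is defined in Sec. 4.2, where we show that every $M$ has such a family.

In a normal chart of $\nabla$, the Christoffel symbols are $O(h)$ within distance $O(h)$ of the centre. This has two consequences.

- Parallel transport along paths of length $O(h)$ is $1+O(h^2)$, and $\mu$ is constant up to a relative error $O(h^2)$.
- The transition between two nearby normal charts is an affine map plus a remainder whose $j$-th derivatives are $O(h^{3-j})$, for $j\le2$.

The *straightening* of a simplex in a chart is the convex hull of its vertices. Straightened simplexes are uniformly nondegenerate, and adjacent ones lie on opposite sides of their common face. We identify $\sigma$ with its straightening in the normal chart centred at $b_\sigma$. Thus $V_\sigma=T_{b_\sigma}M$, with volume element $\mu(b_\sigma)$. Objects attached to nearby simplexes can be read in a single normal chart with relative error $O(h^2)$. We use this throughout.

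Order the two simplexes $(\sigma,\sigma')$ at each face and write $U_F=U_{\sigma'\sigma}$. Let $P_F$ be the transport of $\nabla$ along the dual link, which consists of the geodesic segments $b_\sigma b_F$ and $b_Fb_{\sigma'}$. For families indexed by simplexes we set

$$\|f\|_p=\Big(h^n\sum_i|f_i|^p\Big)^{1/p},\qquad d_p=\|(U-P)/h\|_p,\tag{2.3}$$

with the maximum for $p=\infty$. If $d_\infty\le1$, then lattice and smooth transport differ by $O(d_\infty)$ along every dual path of bounded length.

The Ricci tensor has a natural distribution over the hinges. Let $x_i$ be the vertices of $\sigma$ and $\lambda_i$ its barycentric coordinates. For the hinge $\eta=\{\lambda_i=\lambda_j=0\}$ put

$$s_{\eta\sigma}=-\mathrm{vol}(\sigma)\,\mathrm{Ric}(x_i-x_j,x_i-x_j)\,d\lambda_i\,d\lambda_j .$$

This is a quadratic form on $N_\eta$. From $\sum d\lambda_i=0$ we obtain

$$\sum_{\eta\subset\sigma}s_{\eta\sigma}=\mathrm{vol}(\sigma)\,\mathrm{Ric}(b_\sigma).\tag{2.4}$$

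A **source** is any family of quadratic forms $s_\eta$ on $N_\eta$ with $s_\eta=\sum_{\sigma\supset\eta}s_{\eta\sigma}+O(h^{n+1})$. At hinges that meet a set on which $\mathrm{Ric}=0$, we may take $s_\eta=0$.

Finally, for a symmetric contravariant tensor field $G$, let $\mathcal DG$ be the trace-free part of $\nabla G$:

$$(\mathcal DG)_a{}^{bc}=\nabla_aG^{bc}-\tfrac1{n+1}\big(\delta_a^b\nabla_dG^{dc}+\delta_a^c\nabla_dG^{db}\big).\tag{2.5}$$

**Theorem 1.** *Let $K_h$ be a generic regular family, let $\Omega\subset M$ be compact, and let $n<p<\infty$. Suppose that $\Omega\ne M$ or that $\ker\mathcal D=0$. For every source and all small $h$ there is a volume-preserving affine lattice on $K_h$ with*

$$\rho_\eta=s_\eta\ \text{ at every hinge meeting }\Omega,\qquad d_p\le Ch,\qquad d_\infty\le Ch^{1-n/p}.\tag{2.6}$$

*For every smooth test tensor $\Psi$, its curvature satisfies $\sum_\eta\langle R_\eta,\Psi\rangle=\int\langle R,\Psi\rangle\mu+O(h)$. If $\mathrm{Ric}=0$ on $\Omega$ and we take $s_\eta=0$ there, all hinges meeting $\Omega$ are Ricci-flat.*

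The theorem applies to any compact region $\Omega$ of a non-compact connected spacetime. Enclose $\Omega$ in the interior of a compact connected domain with smooth boundary, and let $M$ be its double. Extend $\mu$ from a neighbourhood of $\Omega$. Then extend $\nabla$ by a partition of unity, using the Levi-Civita connection of a Riemannian metric with volume density $\mu$. If matter or a cosmological constant is present, $s_\eta$ is the discretized right-hand side of Einstein's equations.

If the simplexes carry metrics $g_\sigma$, the nonmetricity of the lattice is

$$Q_F=(U_F^*g_{\sigma'}-g_\sigma)/h ,$$

which we consider on the faces meeting $\Omega$. Suppose that near $\Omega$ the connection is that of a metric $g$, and that $g_\sigma=g(b_\sigma)+O(h^2)$. This holds for the Regge metric given by squared geodesic link lengths. Then (2.6) gives $\|Q\|_p\le Ch$. The next theorem shows that this cannot be improved.

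**Theorem 2.** *Consider affine lattices on a regular family that are Ricci-flat at the hinges meeting $\Omega$ and have $d_\infty\to0$. Then $\mathrm{Ric}=0$ in the interior of $\Omega$. If $R$ does not vanish identically there, then for small $h$*

$$\|Q\|_1\ge ch$$

*for every choice of $g_\sigma$ from a fixed compact set of Euclidean or Lorentzian metrics. If $\nabla$ is the Levi-Civita connection of such a metric near $\Omega$, then also $d_1\ge ch$.*

Theorem 1 does not cover a Levi-Civita connection on all of $M$, since then $g^{-1}\in\ker\mathcal D$. For this case we have the following result.

**Theorem 3.** *Let $K_h$ be a generic regular family on $M$.*

*(a) If $\nabla$ is Ricci-flat, there are lattices on $K_h$, Ricci-flat at all hinges, with $d_\infty\to0$.*

*(b) Every closed manifold of dimension at least three carries an affine lattice that is Ricci-flat at all hinges.*

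## 3. The curvature of a fine lattice

We need two identities for straight simplexes.

For $\eta\subset F$, let $\epsilon_{\eta F}=\pm\epsilon_\eta$ be oriented so that the circulation crosses $F$ from $\sigma$ to $\sigma'$. Let $\nu_F$ be the unit conormal pointing into $\sigma'$, and define $|F|$ by $|\mu(Y,\vec F)|=|F|\,|\nu_F(Y)|$. Let $\lambda_{\eta F}$ be the barycentric coordinate on $F$ that vanishes on $\eta$. Then

$$\epsilon_{\eta F}(w,Y)=(n-1)|F|\,d\lambda_{\eta F}(w)\,\nu_F(Y)\quad(w\in T_F),\qquad\sum_{\eta\subset F}\epsilon_{\eta F}=0.\tag{3.1}$$

The first formula is checked on the edges of $F$. It shows that the sum in the second is a two-form annihilated by a hyperplane, and such a form is zero.

Next, let $\eta^*_\sigma$ be the area bivector of the part of the barycentric dual cell of $\eta$ that lies in $\sigma$. Then

$$\sum_{\eta\subset\sigma}\epsilon_\eta(X,Y)\,\eta^*_\sigma=\mathrm{vol}(\sigma)\,X\wedge Y.\tag{3.2}$$

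To see this, put the barycentre at the origin and let $\eta$ be opposite to the edge $ij$. The dual quadrilateral has vertices $-(x_i+x_j)/(n-1)$, $-x_j/n$, $0$, $-x_i/n$. With this orientation,

$$\eta^*_\sigma=\frac{x_i\wedge x_j}{n(n-1)},\qquad\epsilon_\eta=n(n-1)\,\mathrm{vol}(\sigma)\,d\lambda_i\wedge d\lambda_j .$$

Now sum over $i<j$ and use $X=\sum d\lambda_i(X)x_i$.

For a tensor field $\Psi$ put $\gamma_\sigma(\Psi)=\sup_\sigma(|\Psi|+|\nabla\Psi|)$. In sums over hinges, $\Psi$ is evaluated at $b_{\sigma(\eta)}$.

**Lemma 2.** *If $d_\infty\le1$, then $|R_\eta|\le Ch^{n-1}(h+d_\infty)$. The difference*

$$\sum_\eta\langle R_\eta,\Psi\rangle-\sum_\sigma\mathrm{vol}(\sigma)\langle R,\Psi\rangle(b_\sigma)\tag{3.3}$$

*is bounded by $C(h+d_\infty)\|\gamma\|_1$ and also by $C(h+d_1)\|\gamma\|_\infty$.*

*Proof.* Write $U_F=P_F+he_F$, and let $\kappa_\eta=\max_{F\supset\eta}|e_F|$. Smooth transport around the dual cell is $1-\sum_\sigma R(\eta^*_\sigma)+O(h^3)$. Multiplying out the factors in a normal chart gives

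$$1-H_\eta=\sum_{\sigma\supset\eta}R(\eta^*_\sigma)-h\sum_{F\supset\eta}\pm e_F+O(h^3+h^2\kappa_\eta).$$

Since $\epsilon_\eta=O(h^{n-2})$, the bound on $R_\eta$ follows.

Now pair with $\Psi$ and sum over the hinges. Regroup the first term by $n$-simplexes. By (3.2) it gives the second sum in (3.3), with error $O(h\|\gamma\|_1)$.

Regroup the second term by faces. A face contributes $-h\sum_{\eta\subset F}\langle\epsilon_{\eta F}\otimes e_F,\Psi\rangle$. For constant $\Psi$ this vanishes by (3.1). It is therefore bounded by $Ch^n|e_F|$ times the largest $\gamma_\sigma$ near $F$. The remainder contributes at most $Ch^n(h+\kappa_\eta)\gamma_{\sigma(\eta)}$ per hinge. Summation gives both bounds. ∎

*Proof of Theorem 2.* If $\mathrm{Ric}\ne0$ at an interior point of $\Omega$, choose $G$ supported near that point with $\int\langle\mathrm{Ric},G\rangle\mu>0$. Apply Lemma 2 to the test tensor that forms this contraction. The hinge sum is zero and the error tends to zero, which is a contradiction.

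If $R\ne0$ somewhere in the interior, choose $\Psi$ supported there with $\int\langle R,\Psi\rangle\mu>0$. Lemma 2 gives

$$h^{n-2}\sum_\eta|H_\eta-1|\ge c,$$

where the sum runs over the hinges meeting $\Omega$. By Lemma 1(b) and telescoping around the hinge, $|H_\eta-1|\le Ch\sum_{F\supset\eta}|Q_F|$. Hence $\|Q\|_1\ge ch$. In the Levi-Civita case, take $g_\sigma=g(b_\sigma)$. Then $P_F$ is an isometry and $\|Q\|_1\le Cd_1$. ∎

## 4. Exact solution of the lattice equations

### 4.1. Linearization

The map $P_F$ takes the edge vectors of $F$ in $V_\sigma$ to those in $V_{\sigma'}$, up to $O(h^3)$. Correct it on $T_F$ so that they match exactly. Then rescale the image of a transversal vector so that volume is preserved. This gives an affine lattice $U^0=P+O(h^2)$.

We look for the solution in the form

$$U_F=U_F^0\,(1+h\,w_F\otimes\nu_F),\qquad w_F\in T_F.\tag{4.1}$$

For every $w$ this is a volume-preserving affine lattice. Let $\mathcal H$ be the set of hinges meeting $\Omega$. For $\eta\in\mathcal H$ we have to solve

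$$h^{-n}(\rho_\eta-s_\eta)=r_\eta+(Dw)_\eta+\Theta(w)_\eta=0.\tag{4.2}$$

Here $r$ is the value at $w=0$, $D$ is linear, and $\Theta$ collects the higher terms.

The holonomy is a polynomial of bounded degree in the $hw_F$, and $\epsilon_\eta=O(h^{n-2})$. So for $\|w\|_\infty,\|w'\|_\infty\le1$,

$$\|\Theta(w)-\Theta(w')\|_p\le C(\|w\|_\infty+\|w'\|_\infty)\,\|w-w'\|_p.\tag{4.3}$$

By (2.2) and (3.1),

$$(Dw)_\eta=-\sum_{F\supset\eta}a_F\,d\lambda_{\eta F}(w_F)\,\nu_F^2+O\big(h\max_{F\supset\eta}|w_F|\big),$$

where $a_F=(n-1)h^{1-n}|F|$ lies between two positive constants.

The dual variables are quadratic forms $q_\eta$ on the conormal planes $N_\eta^*$, with $q_\eta=0$ for $\eta\notin\mathcal H$. All pairings of families carry the weight $h^n$. The adjoint of $D$ is

$$(D^*q)_F=-a_F\sum_{\eta\subset F}q_\eta(\nu_F)\,d\lambda_{\eta F}+O\big(h\max_{\eta\subset F}|q_\eta|\big).$$

The $n$ covectors $d\lambda_{\eta F}$ on $T_F$ have size of order $1/h$, and their only relation is that they sum to zero. Consequently

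$$\mathrm{osc}_F(q):=\max_{\eta,\eta'\subset F}|q_\eta(\nu_F)-q_{\eta'}(\nu_F)|\le Ch|(D^*q)_F|+Ch^2\max_{\eta\subset F}|q_\eta|.\tag{4.4}$$

### 4.2. Generic triangulations

Project the straightened star of an $(n-3)$-simplex $\tau$ along $\tau$. Its link, a triangulated two-sphere, then has vertices $x_i\in\mathbb R^3$. The hinges through $\tau$ correspond to these vertices, and their conormal planes are $x_i^\perp$. The faces through $\tau$ correspond to the edges $ij$, and their conormals are $x_i\times x_j$. The condition $\mathrm{osc}_F=0$ on these faces reads

$$q_i(x_i\times x_j)=q_j(x_i\times x_j)\quad\text{for every edge }ij.\tag{4.5}$$

The restrictions of any single quadratic form on $(\mathbb R^3)^*$ solve (4.5).

The next lemma is a form of the Billera–Whiteley theorem on $C^1$ splines [12,13]. We include Whiteley's vertex splitting argument.

**Lemma 3.** *For generic $x_i$ the equations (4.5) are independent. Whenever they are independent and the triangles are nondegenerate, every solution is the restriction of a single quadratic form.*

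*Proof.* With $v$ vertices there are $3v$ unknowns and $3v-6$ equations. Independence therefore means that the solution space has dimension six. A quadratic form is determined by its restrictions to the three planes of a nondegenerate triangle, so the restrictions already form a space of dimension six. This proves the second statement.

Independence is a Zariski open condition, so one example suffices for each link. For a tetrahedron, $q_1,q_2,q_3$ define a single form through its Gram matrix in the basis $x_i\times x_j$. This form agrees with $q_4$ in three directions of the plane $x_4^\perp$, hence on the whole plane.

Any larger triangulated sphere has an edge $kl$ whose contraction gives a smaller triangulated sphere. Let $a,b$ be the common neighbours of $k$ and $l$. Place the smaller sphere generically, with the merged vertex at $x_k$, and put $x_l=x_k+ty$ with $y$ generic. Use $x_k\times y$ as the conormal of the edge $kl$, so that the equations extend continuously to $t=0$.

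At $t=0$ the forms $q_k,q_l$ live on the same plane. They agree in the three directions $x_k\times x_a$, $x_k\times x_b$, $x_k\times y$, so they are equal. By induction the solution space has dimension six. The equations are thus independent at $t=0$, and hence for small $t$. ∎

Regard the $q_i$ as restrictions of quadratic forms on the space of all affine functions, and write the conormals as determinants. The Gram determinant of (4.5) is then a polynomial $\Delta$ in the vertex coordinates of the star. It depends only on the combinatorial type of the link, and it is nonzero by Lemma 3.

We call a regular family **generic** if $|\Delta|\ge c$ for every $\tau$. Here the star is read in a chart of a fixed finite atlas, rescaled by $1/h$ about a point within distance $O(h)$ of $\tau$.

The rescaled stars lie in a compact set, and independence is invariant under affine maps. For small $h$, uniform independence therefore also holds in the normal charts of any fixed connection. It follows that for arbitrary $q$ there is a quadratic form $q_\tau$ on the conormal space $N_\tau^*$ with

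$$\big|q_\eta-q_\tau|_{N_\eta^*}\big|\le C\sum_{F\supset\tau}\mathrm{osc}_F(q)\qquad(\eta\supset\tau).\tag{4.6}$$

**Lemma 4.** *Every closed manifold of dimension $n\ge3$ has a generic regular family.*

*Proof.* Take the edgewise subdivisions [14] of a fixed smooth triangulation. They form a regular family. Embed $M$ in a Euclidean space and move each vertex within $M$ by at most $\varepsilon h$. Span straight simplexes on the new vertices and project them to $M$.

The new parametrizing map differs from the old one by $O(\varepsilon+h)$ in the piecewise $C^1$ sense. Sufficiently close approximations of a smooth triangulation are again triangulations [15, Theorem 8.8]. For small fixed $\varepsilon$ we therefore obtain a regular family.

Choose the displacements independently and uniformly. Only finitely many polynomials $\Delta$ occur, and the rescaled vertices have bounded densities on a bounded set. The probability of $|\Delta|<c$ at a given $\tau$ thus tends to zero with $c$, uniformly in $h$ and $\tau$. Each such event depends on boundedly many others. For small $c$, the Lovász local lemma [16] gives a choice that avoids all of them. ∎

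### 4.3. A lattice Korn inequality

The symbol of $\mathcal D$ is injective. Indeed, suppose $\xi_aG^{bc}=\delta_a^bm^c+\delta_a^cm^b$ with $\xi\ne0$. Contraction with a nonzero vector in $\ker\xi$ gives $m=0$, and then $G=0$. The standard elliptic estimate [17] therefore reads

$$\|G\|_{W^{1,l}}\le C\big(\|\mathcal DG\|_{L^l}+\|G\|_{L^l}\big),\qquad1<l<\infty.\tag{4.7}$$

Solutions of $\mathcal DG=0$ correspond to parallel sections of a connection on a vector bundle [18]. Hence a solution that vanishes on an open set is zero. By Rellich's theorem, the last term in (4.7) can be dropped if $\ker\mathcal D=0$, and also if $G$ is required to vanish on a fixed ball.

Let $p'$ be the exponent conjugate to $p$. Write $IG$ for the family of restrictions of $G(b_{\sigma(\eta)})$ to $N_\eta^*$, taken over all hinges.

**Lemma 5.** *Under the hypotheses of Theorem 1, and for small $h$, each $q$ supported on $\mathcal H$ has a smooth field $G$ with*

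$$\|q\|_{p'}+\|\gamma(G)\|_{p'}+h^{-1}\|q-IG\|_{p'}\le C\|D^*q\|_{p'}.\tag{4.8}$$

*Proof.* Let $\delta_\sigma$ be the maximum of $|(D^*q)_F|$ and $h|q_\eta|$ over the faces and hinges within distance $C_0h$ of $\sigma$, for a large fixed $C_0$. Then

$$\|\delta\|_{p'}\le C\big(\|D^*q\|_{p'}+h\|q\|_{p'}\big).$$

Work in the normal chart at $b_\sigma$, with all nearby simplexes straightened. This changes the $q_\eta$ by $O(h\delta_\sigma)$. By (4.4), $\mathrm{osc}_F=O(h\delta_\sigma)$ near $\sigma$.

*Step 1: a quadratic form for each simplex.* Identify $N_\eta^*$ and $N_\tau^*$ with the spaces of affine functions vanishing on $\eta$ and $\tau$. The barycentric coordinates $\lambda_0,\dots,\lambda_n$ of $\sigma$ are a basis of all affine functions. We measure forms on this space in the basis $h\lambda_i$.

Define a symmetric form $A_\sigma$ as follows. For $i\ne j$, let $A_\sigma(\lambda_i,\lambda_j)=q_\eta(\lambda_i,\lambda_j)$, where $\eta=\{\lambda_i=\lambda_j=0\}$. Let $A_\sigma(\lambda_i,\lambda_i)$ be the mean of $q_\eta(\lambda_i,\lambda_i)$ over the hinges of the face $\lambda_i=0$. Then $A_\sigma$ restricts to $q_\eta+O(h\delta_\sigma)$ for each $\eta\subset\sigma$.

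For $\tau\subset\sigma$, the space $N_\tau^*$ is spanned by three of the $\lambda_i$, and any two of them span some $N_\eta^*$. By (4.6), $A_\sigma$ restricts to $q_\tau+O(h\delta_\sigma)$ on $N_\tau^*$.

Let $\sigma'$ be adjacent to $\sigma$ across the face $\lambda_0=0$. Any two basis elements belong to a triple containing $\lambda_0$. Since $n\ge3$, this triple spans $N_\tau^*$ for some $\tau\subset\sigma\cap\sigma'$. Both $A_\sigma$ and $A_{\sigma'}$ are close to $q_\tau$ there, so

$$A_\sigma-A_{\sigma'}=O(h\delta_\sigma).\tag{4.9}$$

The same holds for every $\sigma'$ within distance $h$ of $\sigma$, because it is joined to $\sigma$ by a chain of boundedly many adjacent simplexes.

*Step 2: a tensor field for each simplex.* In the normal chart at $b_\sigma$ define

$$G_\sigma(x)=\sum_{i,j}A_\sigma(\lambda_i,\lambda_j)\,(x_i-x)\otimes(x_j-x).$$

For covectors $\alpha,\beta$, the value $G_\sigma(x)(\alpha,\beta)$ is $A_\sigma$ evaluated on the affine functions $\alpha(\cdot-x)$ and $\beta(\cdot-x)$. The field $G_\sigma$ thus depends only on the form $A_\sigma$. At points of a hinge $\eta\subset\sigma$, it restricts to $q_\eta+O(h\delta_\sigma)$.

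Its derivative has the form $\partial_aG_\sigma^{bc}=\delta_a^bm^c+\delta_a^cm^b$, which is pure trace. Since the Christoffel symbols are $O(h)$, we get $\mathcal DG_\sigma=O(\delta_\sigma)$.

*Step 3: gluing.* Put $G=\sum\phi_\sigma G_\sigma$, where $\phi_\sigma$ is a smooth partition of unity, supported within distance $h$ of $\sigma$, with $|d\phi_\sigma|\le C/h$. By (4.9) and the estimates for changes of normal charts, on $\sigma$ we have

$$|G-G_\sigma|+h|\nabla(G-G_\sigma)|\le Ch\delta_\sigma,\qquad|\mathcal DG|\le C\delta_\sigma.$$

Since $G_\sigma$ is a polynomial of degree two, the suprema of $|G_\sigma|$ and $|\partial G_\sigma|$ on $\sigma$ are bounded by multiples of their means. Hence

$$\gamma_\sigma(G)\le C\operatorname{mean}_\sigma(|G|+|\nabla G|)+C\delta_\sigma,\qquad|q_\eta-(IG)_\eta|\le Ch\big(\delta_{\sigma(\eta)}+\gamma_{\sigma(\eta)}\big).$$

The field $G$ is supported within distance $Ch$ of $\Omega$. If $\Omega\ne M$, it therefore vanishes on a fixed ball. Under either hypothesis of Theorem 1, we may use (4.7) without its last term. This gives

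$$\|\gamma\|_{p'}+h^{-1}\|q-IG\|_{p'}\le C\|\delta\|_{p'}.$$

It follows that $\|q\|_{p'}\le C\|\delta\|_{p'}\le C\|D^*q\|_{p'}+Ch\|q\|_{p'}$. For small $h$ the last term is absorbed, and (4.8) follows. ∎

### 4.4. Construction of the lattice

We now prove Theorem 1. By (4.8) and duality, every equation $Dw=f$ on $\mathcal H$ has a solution with

$$\|w\|_p\le C\|f\|_p.\tag{4.10}$$

The residual $r$ is not small pointwise, but it admits a better estimate than (4.10). Define $r_\eta$ at all hinges by the formula in (4.2). The lattice $U^0$ has $d_\infty=O(h)$, so Lemma 2 and (2.4) give

$$\|r\|_\infty\le C,\qquad|\langle r,IG\rangle|\le Ch\|\gamma(G)\|_1 .$$

For $q$ supported on $\mathcal H$, and $G$ as in Lemma 5, we obtain

$$|\langle r,q\rangle|\le|\langle r,q-IG\rangle|+|\langle r,IG\rangle|\le Ch\|D^*q\|_{p'}.$$

By the Hahn–Banach theorem, there is $w^1$ with $Dw^1=-r$ on $\mathcal H$ and $\|w^1\|_p\le C_1h$.

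Put $w^0=0$. Define the subsequent increments by (4.10) and

$$D(w^{k+1}-w^k)=\Theta(w^{k-1})-\Theta(w^k).$$

Then $Dw^{k+1}=-r-\Theta(w^k)$. We have $\|w\|_\infty\le h^{-n/p}\|w\|_p$. As long as the iterates satisfy $\|w^k\|_p\le2C_1h$, (4.3) therefore yields

$$\|w^{k+1}-w^k\|_p\le Ch^{1-n/p}\,\|w^k-w^{k-1}\|_p .$$

For small $h$ the factor is at most $1/2$. The iterates remain in this ball and converge to an exact solution of (4.2). This proves (2.6). Convergence of the curvature follows from the second bound in Lemma 2.

Finally, suppose $s_\eta=0$. Then $\bar H_\eta=\pm1$, and $\bar H_\eta$ is close to $1$, so $\bar H_\eta=1$. The developed wedges in $N_\eta$ close up. They differ by $o(1)$ from the tangent wedges of the smooth triangulation, so their total angle is $2\pi$. The hinge is Ricci-flat. ∎

## 5. Closed manifolds

To remove the kernel of $\mathcal D$, we first change the smooth connection. The following auxiliary lemma uses the familiar device of Nash [19] and Burnett [20]: a rapid oscillation has a prescribed quadratic average.

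**Lemma 6.** *Let $\beta>\|\mathrm{Ric}\|_\infty$. There is a smooth trace-free tensor $L^a_{bc}=L^a_{cb}$ with $\|L\|_\infty\le C\sqrt\beta$ such that $\nabla+L$ is Ricci-flat and its operator $\mathcal D$ has trivial kernel. The constant does not depend on $\beta$.*

*Proof.* For symmetric trace-free $L$, the connection $\nabla+L$ is torsion-free and preserves $\mu$. Its Ricci tensor is

$$\mathrm{Ric}+\operatorname{div}L-B(L,L),\tag{5.1}$$

where $(\operatorname{div}L)_{bc}=\nabla_aL^a_{bc}$ and $B(L,L)_{bc}=L^a_{bd}L^d_{ac}$. We extend $B$ to a symmetric bilinear map.

The operator $\operatorname{div}$ is the adjoint of $-\mathcal D$, so its symbol is surjective. Elliptic theory [17] gives an operator $\mathcal G$ of order $-1$ and a projection $\Pi$ onto a finite-dimensional space $\mathcal K$ of smooth tensors, with

$$\operatorname{div}\mathcal G=1-\Pi,\qquad\mathcal G\Pi=0 .$$

The operator $\mathcal G$ is bounded from $L^\infty$ to $C^{1/2}$. It sends bounded weakly null sequences to uniformly null sequences.

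*The oscillation.* Take a partition of unity $\sum\chi_\alpha^2=1$ subordinate to finitely many charts. In each chart take linear functions $\xi$ whose squared differentials form a basis of the symmetric tensors. Expand a smooth symmetric tensor $E$ with $|E|\le2\beta$ in these bases, and write each coefficient $e$ as $(e+C'\beta)-C'\beta$, with $C'$ large. This gives

$$E=\sum_j\varsigma_j\,a_j^2\,d\xi_j^2,\qquad\varsigma_j=\pm1,\qquad|a_j|\le C\sqrt\beta .$$

Each $a_j$ is one of the $\chi_\alpha$ times a positive function that depends smoothly on $E$. At every point, the $d\xi_j^2$ with $a_j\ne0$ span the symmetric tensors.

Since $n\ge3$, there are constant matrices $J_j$ with $d\xi_j\circ J_j=0$, $\operatorname{tr}J_j=0$ and $\operatorname{tr}J_j^2=2\varsigma_j$. Put

$$(Z_j)^a_{bc}=(J_j)^a_b\,\partial_c\xi_j+(J_j)^a_c\,\partial_b\xi_j,\qquad L_\omega=\sum_ja_j\cos(k^j\omega\xi_j)\,Z_j .$$

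Fix $k$ so large that $k^id\xi_i\pm k^jd\xi_j$ never vanishes on the common support, for $i\ne j$.

The $Z_j$ are trace-free, their upper index is annihilated by $d\xi_j$, and $B(Z_j,Z_j)=2\varsigma_jd\xi_j^2$. Hence $L_\omega$ and $\operatorname{div}L_\omega$ are bounded and tend weakly to zero as $\omega\to\infty$, while $B(L_\omega,L_\omega)$ tends weakly to $E$.

*The correction.* For $t\in\mathcal K$ with $\|t\|_\infty\le\beta$, take $E=\mathrm{Ric}+t$. By (5.1), the connection $\nabla+L_\omega+u$ is Ricci-flat if $\operatorname{div}u=f$, where

$$f=-\mathrm{Ric}-\operatorname{div}L_\omega+B(L_\omega+u,L_\omega+u).$$

Consider the map $(u,t)\mapsto(\mathcal Gf,\ t-\Pi f)$ on the set

$$\|u\|_\infty\le\varepsilon,\qquad\|u\|_{C^{1/2}}\le C_2,\qquad\|t\|_\infty\le\beta .$$

This set is convex and compact in the uniform topology, and the map is continuous.

For $\varepsilon\le\sqrt\beta$, the tensor $f$ is bounded independently of $\omega$ and $C_2$. We may thus choose $C_2$ so that the second bound is preserved. Moreover, $f$ tends weakly to $t+B(u,u)$, uniformly on the compact set. The map therefore converges uniformly to $(\mathcal GB(u,u),-\Pi B(u,u))$, which has size $O(\varepsilon^2)$.

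For small $\varepsilon$ and large $\omega$, the set is mapped into itself, and Schauder's theorem gives a fixed point. There $\Pi f=0$ and $u=\mathcal Gf$, so $\operatorname{div}u=f$. Repeated use of $u=\mathcal Gf$ shows that $u$ is smooth. Put $L=L_\omega+u$.

*The kernel.* Suppose that for a sequence $\omega\to\infty$, the kernel belonging to $\nabla+L$ contains $G_\omega$ with $\|G_\omega\|_{L^2}=1$. Since $L$ is bounded, (4.7) bounds $G_\omega$ in $W^{1,2}$. Pass to a subsequence along which $G_\omega\to G\ne0$ in $L^2$ and $(u,t)$ converges.

The divergence for $\nabla+L$ is $\operatorname{div}-2B(L,\cdot)$. Hence

$$\int\big\langle\operatorname{div}L'-2B(L,L'),\,G_\omega\big\rangle\,\mu=0$$

for all smooth symmetric trace-free $L'$. Take $L'=\psi\cos(k^j\omega\xi_j)Z_j$, with $\psi$ smooth and supported where $a_j\ne0$. In the limit,

$$\int\psi\,a_j\,G(d\xi_j,d\xi_j)\,\mu=0 .$$

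This holds for all $\psi$ and $j$, so $G=0$, a contradiction. ∎

*Proof of Theorem 3.* For (b), apply Lemma 6 to the Levi-Civita connection of any Riemannian metric, on each component of the manifold. Then apply Theorem 1 to $\nabla+L$, with $\Omega=M$ and $s_\eta=0$.

For (a), we may take $\beta$ arbitrarily small. Normal coordinates of $\nabla$ and $\nabla+L$ at the same point differ by $O(\|L\|_\infty|x|^2)+O(|x|^3)$. The two identifications $V_\sigma=T_{b_\sigma}M$ therefore differ by $O(h\sqrt\beta)+O(h^2)$, and so do the transports along dual links.

Measured against $\nabla$, the Ricci-flat lattices that Theorem 1 provides for $\nabla+L$ thus satisfy $\limsup_{h\to0}d_\infty\le C\sqrt\beta$. A diagonal choice with $\beta\to0$ completes the proof. ∎

## 6. Summary

Without metric compatibility, a hinge can carry curvature and no Ricci curvature. Such a hinge is equivalent, outside an arbitrarily thin tube, to a smooth Ricci-flat space. Theorems 1–3 show that these hinges suffice to approximate every vacuum spacetime, and that among smooth volume-preserving torsion-free connections the possible limits are exactly the Ricci-flat ones. The price is a nonmetricity of order $h$, which cannot be avoided in Euclidean or Lorentzian signature. With matter, the Ricci curvature of each hinge can likewise be prescribed exactly.

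As usual in Regge calculus, curvature is assigned to the hinges only, and we make no claim about smoothing the lower-dimensional simplexes. The equations $\rho_\eta=s_\eta$ are equations for the connection. They differ from Regge's variational equations for the link lengths, and we do not assert that their solutions are unique. In Theorem 3(a) we obtain convergence, but no rate.
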